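\documentclass[a4paper]{article}
\usepackage[a4paper,left=3cm,bottom=2.5cm,right=3cm,top=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lga}{\underline{\gamma}}
\newcommand{\uga}{\overline{\gamma}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The price of asynchronicity in the estimation of the invariant density of a multidimensional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pointwise estimation of the invariant density of a diffusion in dimension $d\ge2$ whose components are recorded on $[0,T]$ at different instants, with mesh $\Delta$ and asynchronicity $\delta$. The drift and the diffusion matrix are unknown, and the process need not be reversible. The density has anisotropic H\"older smoothness $\beta_1\le\dots\le\beta_d$, the diffusion coefficient has regularity $s\in[1,\beta_1)$ and the drift has regularity $s-1$. Amorino and Gloter bounded the contribution of the asynchronicity to the squared risk by $\delta$. We prove that, over the worst sampling scheme, its minimax contribution is $\delta^{\gamma+o(1)}$, where $\gamma>1$ is the median of
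$$\frac{s+1}{1+1/\beta_2},\qquad \beta_1,\qquad \frac{2s+2}{1+1/\beta_1+1/\beta_2}.$$
The minimax risk is of the order of the sum of this term, of the rate for continuous observations, and of the rate for $T/\Delta$ independent observations. The upper bound is attained by extrapolating a kernel estimator in the observation times. The lower bound, valid when $\delta$ decays polynomially in $T$, relies on rapidly oscillating changes of coordinates. They act on the data as a noise whose cross-correlation modifies the invariant density but escapes asynchronous observation.

\medskip\noindent
Non-parametric estimation, invariant density, asynchronous observations, minimax rate, anisotropic smoothness, ergodic diffusion.
\end{abstract}

\section{Introduction}

Let $X$ be a stationary solution, in dimension $d\ge2$, of
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^tb(X_u)\,du+\int_0^ta(X_u)\,dW_u,\qquad t\in[0,T],
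\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $a$, $b$ are unknown. Our object is the value $\pi(x)$ of the invariant density at a given point. Each component $X^l$ is seen only on its own finite set of times $\cT_l$, whose gaps do not exceed $\Delta$. We write $\varphi_l(t)$ for the last point of $\cT_l$ in $[0,t]$ and, following Amorino and Gloter \cite{AG}, we measure the asynchronicity by a number $\delta\le\Delta$ such that
\begin{equation}\label{eq:delta}
\sup_{t\le T}\ \max_{i,j}|\varphi_i(t)-\varphi_j(t)|\le\delta .
\end{equation}
We also set $n:=T/\Delta$. Data of this kind are common in finance, where the lack of synchronicity is known to distort the dependence between assets (see \cite{HY}).

When the whole path is available, the rates for $\pi(x)$ are faster than for independent data. This was shown for reversible diffusions by Dalalyan and Rei\ss\ \cite{DR} and, under anisotropic smoothness, by Strauch \cite{Str}. For the model \eqref{eq:model}, the minimax rate $r_T$ of the squared risk was found in \cite{AGc}; we recall it in Section \ref{s:known}. For synchronous discrete data, the kernel estimator of \cite{AG} achieves $r_T+n^{-2\bar\beta/(2\bar\beta+d)}$, where $\bar\beta$ is the harmonic mean of the smoothness indices. The second term was proved to be optimal for $d=1$ in \cite{AGm}.

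To our knowledge, the best results for asynchronous data are Theorems 4 and 5 of \cite{AG}, which concern $d\ge3$ and coefficients of class $\mathcal C^3$. They replace each component by its last recorded value and bound the additional bias by $\sqrt\delta$. A given rate is therefore recovered only if $\delta$ is smaller than that rate. Moreover, these theorems leave out a range of $\Delta$ in the anisotropic case, they lose a logarithm when $\beta_2=\beta_3$, and they come with no lower bound.

We determine how much asynchronicity costs. Let $\Sigma_s$ be the class where $a$ has regularity $s\ge1$, $b$ has regularity $s-1$, and $\pi$ has smoothness $s<\beta_1\le\dots\le\beta_d$. For every $\eta>0$ we show that
\begin{equation}\label{eq:intro}
r_T+n^{-\frac{2\bar\beta}{2\bar\beta+d}}+\delta^{\gamma+\eta}
\lesssim\sup_{\cT}\ \inf_{\tilde\pi}\ \sup_{(a,b)\in\Sigma_s}\E[|\tilde\pi-\pi(x)|^2]
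\lesssim r_T+n^{-\frac{2\bar\beta}{2\bar\beta+d}}+\delta^{\gamma-\eta}.
\end{equation}
The first supremum is over the schemes with parameters $(T,\Delta,\delta)$, the lower bound requires $\delta\le T^{-\kappa}$ for some $\kappa>0$, and
\begin{equation}\label{eq:gamma}
\gamma:=\max\big(\lga,\min(\beta_1,\uga)\big),\qquad
\lga:=\frac{s+1}{1+\frac1{\beta_2}},\qquad
\uga:=\frac{2s+2}{1+\frac1{\beta_1}+\frac1{\beta_2}} .
\end{equation}
One has $s<\lga<\uga$, so $\gamma$ is always larger than the exponent $1$ of \cite{AG}. The class $\Sigma_1$ contains all the classes of that paper with $\beta_1>1$, and our upper bound holds for all $0\le\delta\le\Delta\le1$. In the isotropic case $\gamma=\beta\min(1,\frac{2s+2}{\beta+2})$. For instance, if $d=3$, $s=3$ and $\beta=6$, the condition of \cite{AG} for the continuous rate is roughly $\delta\le T^{-12/13}$, whereas the true threshold is $T^{-2/13}$.

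Our estimator uses Richardson extrapolation in time. This device is classical for diffusions \cite{TT}, and Maillet and Szymanski \cite{MS} apply it to invariant densities in order to correct the bias caused by pre-averaging noisy synchronous data. Here the bias cannot be expanded to the required order by iterating the generator, as the coefficients are too rough. We expand both forward and backward in time, and obtain a remainder which is the product of two errors. This is the principle of adjoint error correction in numerical analysis \cite{GS}, and it produces the numerator $2s+2$.

The main difficulty is the lower bound $\delta^{\gamma+\eta}$. The number of observations may be any power of $1/\delta$, so we need two diffusions with different densities whose asynchronous records agree \emph{to every polynomial order}. We take $X=Y+U(Y)$, where $Y$ is a fixed diffusion and $U$ oscillates on a scale slightly smaller than $\sqrt\delta$, like a corrector in homogenization \cite{BLP}. At the observation times, $U(Y)$ behaves as a noise of which one coordinate at a time is involved. We change the correlation between its coordinates while keeping their marginal moments. The resulting equations are solved by a finite iteration with loss of derivatives, in the spirit of \cite{Kal}.

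Section \ref{s:model} contains the assumptions and Section \ref{s:known} recalls the known rates. The estimator and the main results are given in Section \ref{s:main}. Upper bounds are proved in Section \ref{s:upper}, lower bounds in Section \ref{s:lower}, and four auxiliary lemmas in the appendix.

\section{Model Assumptions}\label{s:model}

For $r>0$, let $\lfloor r\rfloor_-$ be the largest integer strictly below $r$. The norm $\norm{g}_{C^r}$ is the sum of the sup norms of the derivatives of $g$ of order at most $\lfloor r\rfloor_-$ and of the $(r-\lfloor r\rfloor_-)$-H\"older seminorms of those of top order. We put $\norm g_{C^0}=\norm g_\infty$ and $\tilde a=aa^T$. Fix a real number $s\ge1$.

\medskip\noindent
\textbf{A1($s$)}: \textit{The functions $a$ and $b$ are continuously differentiable with bounded derivatives, $\tilde a\ge a_{\min}^2 I$ for some $a_{\min}>0$, and $\norm a_{C^s}+\norm b_{C^{s-1}}\le M$.}

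\medskip\noindent
\textbf{A2}: \textit{For some $\tilde C,\tilde\rho>0$, one has $\langle y,b(y)\rangle\le-\tilde C|y|$ whenever $|y|\ge\tilde\rho$.}

\medskip\noindent
The pairing of the regularities $s$ and $s-1$ is the one used in \cite{GHR}. It is preserved by changes of coordinates of class $C^{s+1}$. Under these assumptions there is a unique invariant law, and we always take $X$ stationary. We denote by $L$ the generator, by $P_t$ the semigroup and by $p_t$ the transition density, and we write $\pi(g)=\int g\pi$.

\begin{definition}
The class $\mathcal H_d(\beta,\mathcal L)$ consists of the functions $g$ on $\R^d$ such that, for each $l$, $\norm{\partial_l^kg}_\infty\le\mathcal L_l$ for $0\le k\le\lfloor\beta_l\rfloor_-$, and $\partial_l^{\lfloor\beta_l\rfloor_-}g$ is H\"older in the $l$-th variable with exponent $\beta_l-\lfloor\beta_l\rfloor_-$ and constant $\mathcal L_l$.
\end{definition}

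\begin{definition}
Let $1\le s<\beta_1\le\dots\le\beta_d$. We call $\Sigma_s$ the set of pairs $(a,b)$ which satisfy A1($s$) and A2 with given constants, and whose invariant density is in $\mathcal H_d(\beta,\mathcal L)$. We call $\Sigma_s^+$ the subset where in addition $\norm b_{C^s}\le M$.
\end{definition}

Up to the values of the constants, $\Sigma_1^+$ is the class $\Sigma$ of \cite{AG}. Throughout the paper $x\in\R^d$ is fixed and $\Delta\le1$. The positive constants $c,C,C_k,T_0$ may depend on $x$, on the parameters of the class, on the kernel and on the fixed numbers $N,\gamma',\eta,\kappa$ below. They never depend on $(a,b)$, on $T$, on the bandwidth or on the sampling scheme.

\begin{lemma}\label{l:basic}
The following bounds hold uniformly over $\Sigma_s$.
\begin{enumerate}
\item For each $t_0$ there are $c,C$ such that $p_t(y,z)\le Ct^{-d/2}e^{-c|z-y|^2/t}$ for $t\le t_0$.
\item $\norm{P_t\psi-\pi(\psi)}_{L^1(\pi)}\le Ce^{-ct}\norm\psi_\infty$ for all bounded $\psi$ and $t\ge0$.
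\item $\norm\pi_{C^s}\le C$, and $\pi\ge c$ on $x+[-4,4]^d$.
\end{enumerate}
\end{lemma}

A \emph{scheme} is a family $\cT=(\cT_1,\dots,\cT_d)$ of finite deterministic subsets of $[0,T]$ containing $0$. The data are the variables $X^l_t$, $t\in\cT_l$, $l\le d$. For $0\le\delta\le\Delta$, we denote by $\mathcal D(T,\Delta,\delta)$ the set of schemes which satisfy \eqref{eq:delta} and for which consecutive points of each $\cT_l\cup\{T\}$ are at most $\Delta$ apart. The minimax risk of a scheme is
$$\mathcal R(\cT):=\inf_{\tilde\pi}\sup_{(a,b)\in\Sigma_s}\E[|\tilde\pi-\pi(x)|^2],$$
where $\tilde\pi$ ranges over all measurable functions of the data.

\section{Continuous and synchronous observations}\label{s:known}

Put $\ell_T=1$ if $d\ge3$ and $\beta_2=\beta_3$, and $\ell_T=\log T$ otherwise. Define
\begin{equation}\label{eq:rates}
r_T:=\Big(\frac{\ell_T}{T}\Big)^{\frac{2}{2+\sum_{l\ge3}1/\beta_l}},\qquad
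v_n:=n^{-\frac{2}{2+\sum_{l\ge1}1/\beta_l}}=n^{-\frac{2\bar\beta}{2\bar\beta+d}} .
\end{equation}
In particular $r_T=\log T/T$ for $d=2$. The first quantity is the rate of \cite{AGc} for a continuous record, and $r_T+v_n$ is the upper bound of \cite{AG} for a regular synchronous scheme.

Both are attained by product kernels. We fix $K\in\mathcal C^\infty(\R)$ supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,\lceil\beta_d\rceil$. For $0<h_1\le\dots\le h_d\le1$ we define on $\R^d$ the functions
$$f_l(y):=\frac1{h_l}K\Big(\frac{x_l-y_l}{h_l}\Big).$$
Note that $f_l(X_t)$ involves only $X^l_t$. Taylor's formula in each variable gives the usual bound
\begin{equation}\label{eq:syncbias}
|\pi(f_1\cdots f_d)-\pi(x)|\le C\sum_lh_l^{\beta_l}.
\end{equation}
When $d=2$ we use the convention $h_3=1$.

\section{Discrete observations, asynchronous framework}\label{s:main}

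\subsection{Construction of the estimator}

We call \emph{common time} a point of $\bigcap_l\cT_l$. The starting point is that, away from common times, condition \eqref{eq:delta} forces every component to be observed at frequency $1/\delta$.

\begin{lemma}\label{l:scheme}
Let $\cT\in\mathcal D(T,\Delta,\delta)$ and $B\ge1$, and suppose that $[u,u+B\Delta]\subset[0,T)$ contains no common time. Then $\delta>0$, and each $\cT_l$ meets $(v,v+2\delta]$ for every $v\in[u,u+(B-1)\Delta]$.
\end{lemma}

\begin{proof}
Let $t^-=\varphi_l(v)$ and let $t$ be the next point of $\cT_l\cup\{T\}$. Since $v<t\le v+\Delta<T$, we have $t\in\cT_l$, and $t\notin\cT_j$ for some $j$. Thus $\varphi_j$ is constant near $t$, while $\varphi_l$ jumps from $t^-$ to $t$. By \eqref{eq:delta}, $t-t^-\le2\delta$.
\end{proof}

Fix an integer $N\ge1$ and set $D=dN$ and $B=4d(D+1)$. Consider the blocks $I_k=[kB\Delta,(k+1)B\Delta]$ for $0\le k<n_0:=\lfloor n/B\rfloor-1$. We attach a statistic $Z_k$ to each of them.
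\begin{itemize}
\item If $I_k$ contains a common time $t$, we set $Z_k:=\prod_lf_l(X_t)$.
\item Otherwise, let $u=kB\Delta$. For $1\le l\le d$ and $0\le m\le D$, Lemma \ref{l:scheme} allows us to choose
$$t_{l,m}\in\cT_l\cap(v_{l,m},v_{l,m}+2\delta],\qquad v_{l,m}:=u+4\delta\big((l-1)(D+1)+m\big).$$
We set
$$Z_k:=\prod_{l=1}^d\Big(\sum_{m=0}^Dw_{l,m}f_l(X_{t_{l,m}})\Big),\qquad
w_{l,m}:=\prod_{m'\ne m}\frac{u-t_{l,m'}}{t_{l,m}-t_{l,m'}}.$$
\end{itemize}
The nodes lie in $[u,u+B\delta]$ and are at least $2\delta$ apart, so $|w_{l,m}|\le B^D$. All the nodes of $X^l$ come before those of $X^{l+1}$. By Lagrange's formula, $\sum_mw_{l,m}P(t_{l,m})=P(u)$ for every polynomial $P$ of degree at most $D$. Our estimator is
$$\hat\pi_{h,N}(x):=\frac1{n_0}\sum_{k=0}^{n_0-1}Z_k .$$

\subsection{Main results}

We first bound the variance, with no condition linking $\Delta$ and $h$.

\begin{proposition}\label{p:var}
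For $T\ge T_0$, $\cT\in\mathcal D(T,\Delta,\delta)$ and $(a,b)\in\Sigma_s$,
$$\mathrm{Var}(\hat\pi_{h,N}(x))\le\frac CT\Big(\frac{1+\log(h_3/h_2)}{\prod_{l\ge3}h_l}+\log\frac1{h_1}\Big)+\frac{C}{n\prod_{l=1}^dh_l}.$$
\end{proposition}

\begin{proposition}\label{p:bias}
Let $\eps=\sqrt\delta$ and $\omega_\iota(h):=(\eps/h)^{2N}+\eps^s(\eps/h)^\iota$. Take $\iota=1$ on $\Sigma_s$ and $\iota=2$ on $\Sigma_s^+$. For $T\ge T_0$ and $\cT\in\mathcal D(T,\Delta,\delta)$,
$$|\E[\hat\pi_{h,N}(x)]-\pi(x)|\le C\sum_lh_l^{\beta_l}+
\begin{cases}
C\,\omega_\iota(h_2)&\text{if }\eps\le h_2,\\
C\,\omega_1(h_1)\,\omega_\iota(h_2)&\text{if }\eps\le h_1.
\end{cases}$$
\end{proposition}

These two bounds yield our first theorem.

\begin{theorem}[Upper bound]\label{t:upper}
Let $d\ge2$ and $0<\gamma'<\gamma$. There exist $N$, $C$ and $T_0$ such that, for $T\ge T_0$ and $0\le\delta\le\Delta\le1$, a suitable bandwidth gives
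$$\sup_{\cT\in\mathcal D(T,\Delta,\delta)}\ \sup_{(a,b)\in\Sigma_s}\E[|\hat\pi_{h,N}(x)-\pi(x)|^2]\le C\big(r_T+v_n+\delta^{\gamma'}\big).$$
If $\gamma\ne\beta_1$, one can take $\gamma'=\gamma$. On $\Sigma_s^+$ both statements hold with $\gamma$ replaced by
$$\gamma^+:=\max\Big(\frac{s+2}{1+2/\beta_2},\ \min\Big(\beta_1,\frac{2s+3}{1+1/\beta_1+2/\beta_2}\Big)\Big).$$
\end{theorem}

A lower bound requires a class that is not too small. In the next two theorems we assume that $a_{\min}<1$, and that $M$ and $\tilde\rho$ are large enough in terms of the other parameters and of $x$. We say that a scheme is \emph{$\delta$-separated} if $\cT_1\cap\cT_2=\{0\}$ and distinct points of $\cT_1\cup\cT_2$ are at least $\delta$ apart.

\begin{theorem}[Lower bound due to the asynchronicity]\label{t:lower}
Let $d\ge2$, $\gamma'>\gamma$ and $\kappa>0$. There exist $c$ and $T_0$ such that, for $T\ge T_0$, $0<\delta\le T^{-\kappa}$ and every $\delta$-separated scheme,
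$$\mathcal R(\cT)\ge c\,\delta^{\gamma'}.$$
This remains true if $X^3,\dots,X^d$ are observed continuously.
\end{theorem}

The two other terms of Theorem \ref{t:upper} cannot be removed either, which gives \eqref{eq:intro}.

\begin{theorem}[Minimax rate]\label{t:minimax}
Let $d\ge2$, $\eta\in(0,1)$ and $\kappa>0$. For $T\ge T_0$ and $0\le\delta\le\Delta\le1$ with $\delta\le T^{-\kappa}$,
$$c\big(r_T+v_n+\delta^{\gamma+\eta}\big)\le\sup_{\cT\in\mathcal D(T,\Delta,\delta)}\mathcal R(\cT)\le C\big(r_T+v_n+\delta^{\gamma-\eta}\big).$$
\end{theorem}

As an example, suppose that the components are read in turn: $X^l$ is observed at time $0$ and at the times $(k+l/d)\Delta$, $k\ge0$, with $\Delta=T^{-\kappa}$. This scheme is $\Delta/d$-separated and belongs to $\mathcal D(T,\Delta,\Delta)$. From $\beta_1>s$ one checks that $\gamma(1/\beta_1+1/\beta_2)\le2$, and this implies $v_n\le\max(r_T,\Delta^\gamma)$. The lower bound $r_T$ holds for every scheme (Section \ref{s:proofminimax}), so the minimax risk is of order $r_T+\Delta^{\gamma+o(1)}$. The intermediate regime of synchronous sampling has disappeared. The continuous rate is attainable if
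$$\kappa>\frac{2}{\gamma\,(2+\sum_{l\ge3}1/\beta_l)},$$
and it is not attainable under the reverse strict inequality.

Two questions remain open. We identify the exponent of $\delta$ but not the sub-polynomial factor. Also, the exponent is sharp on every $\Sigma_s$, whereas on $\Sigma_s^+$, with $\beta_1>s+1$, we only place it between $\gamma^+$ and the value of $\gamma$ for $s+1$. These two numbers agree, for instance, in the isotropic case with $\beta\le2s$, but not in general.

\section{Proof of the main results, upper bounds}\label{s:upper}

Set $\bar f_l(y)=h_l^{-1}1_{|y_l-x_l|\le h_l}$, so that $|f_l|\le C\bar f_l$. By Lemma \ref{l:basic}, the joint law of $X$ at a bounded number of times, in an interval of bounded length, is at most $C$ times that of a scaled Brownian motion started from Lebesgue measure. This latter measure is a product over the coordinates. Hence, for times $u_l,v_l$ in such an interval,
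\begin{equation}\label{eq:dom}
\E\prod_l\bar f_l(X_{u_l})\le C,\qquad
\E\prod_l\bar f_l(X_{u_l})\bar f_l(X_{v_l})\le C\prod_l\big(h_l\vee|v_l-u_l|^{1/2}\big)^{-1}.
\end{equation}
Fix a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $x+[-2,2]^d$ and supported in $x+(-3,3)^d$. If $u\le u_l\le u+B\eps^2$ for all $l$, with $\eps\le1$, the same comparison gives
\begin{equation}\label{eq:cut}
\E\Big[(1-\chi(X_u))\prod_l\bar f_l(X_{u_l})\Big]\le Ce^{-c/\eps^2},
\end{equation}
because some coordinate $X^l$ has to move by at least $1$ between $u$ and $u_l$.

\subsection{Proof of Proposition \ref{p:var}}

\begin{proof}
Each $Z_k$ is a combination, with bounded weights, of a bounded number of variables $\xi=\prod_lf_l(X_{u_l})$ with $u_l\in I_k$. Let $\xi$ and $\xi'$ be two such variables, attached to $I_k$ and $I_{k+j}$. Let $\tau=(j-1)_+B\Delta$ be the distance between these blocks. If $\tau\le1$, then \eqref{eq:dom} gives
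$$|\mathrm{Cov}(\xi,\xi')|\le C\prod_l(h_l\vee\sqrt\tau)^{-1}.$$
If $\tau>1$, put $\psi(y)=\E[\xi'\mid X_{(k+j)B\Delta-1}=y]$. Since $p_1$ is bounded, the argument for \eqref{eq:dom} shows that $\norm\psi_\infty\le C$. The Markov property yields
$$\mathrm{Cov}(\xi,\xi')=\E\big[\xi\,(P_{\tau-1}\psi-\pi(\psi))(X_{(k+1)B\Delta})\big].$$
We use either $\E|\xi|\le C$, or $|\xi|\le Ch_1^{-d}$ and Lemma \ref{l:basic}. This bounds the covariance by $C\min(1,h_1^{-d}e^{-c\tau})$. Summing over $j$ and comparing with integrals,
$$\mathrm{Var}(\hat\pi_{h,N}(x))\le\frac{C}{n\prod_lh_l}+\frac CT\Big(\int_0^1\prod_l(h_l\vee\sqrt t)^{-1}dt+1+\log\frac1{h_1}\Big).$$
The integrand is at most $t^{-1/2}(h_2\vee\sqrt t)^{-1}(h_3\vee\sqrt t)^{-1}\prod_{l\ge4}h_l^{-1}$. Splitting at $h_2^2$ and $h_3^2$, we bound the integral by $(4+2\log(h_3/h_2))/\prod_{l\ge3}h_l$.
\end{proof}

\subsection{Proof of Proposition \ref{p:bias}}

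We need two lemmas, proved in the appendix. For $0<\eps\le h\le1$ and $\iota\in\{1,2\}$, let
$$\varpi_k:=(\eps/h)^k+\eps^s(\eps/h)^\iota,\qquad k\ge0 .$$
We write $g\in\cG_m(h,\iota)$ if $g$ is smooth and $\eps^k\norm{\nabla^kg}_\infty\le C_k\varpi_{k+m}$ for all $k\ge0$, with constants independent of $\eps$ and $h$. Since $\varpi_j\varpi_k\le3\varpi_{j+k}$, the class $\cG_0(h,\iota)$ is stable under products. It contains $\chi$, and it contains $h_lf_l$ when $h_l\ge h$.

\begin{lemma}\label{l:Q}
Let $\mathcal A=\sum\alpha_{ij}\partial_i\partial_j+\sum\nu_i\partial_i$ with $\norm\alpha_{C^s}+\norm\nu_{C^{s+\iota-2}}\le C$. There is a differential operator $Q_t$ with smooth coefficients, polynomial in $t$ of degree less than $N$, with $Q_0=\mathrm{Id}$, such that for $g\in\cG_0(h,\iota)$ and $0\le t\le B\eps^2$,
$$Q_tg\in\cG_0(h,\iota),\qquad\norm{(\mathcal A-\partial_t)Q_tg}_\infty\le C\eps^{-2}\omega_\iota(h).$$
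\end{lemma}

The second lemma is Dynkin's formula for the reversed process. Its generator is
$$L^*=\frac12\sum_{i,j}\tilde a_{ij}\partial_i\partial_j+\sum_jb_j^*\partial_j,\qquad b^*_j=-b_j+\frac1\pi\sum_i\partial_i(\pi\tilde a_{ij}).$$

\begin{lemma}\label{l:rev}
Let $H(w,y)$ be smooth and vanish for $y\notin\operatorname{supp}\chi$. Let $v\le v'$, and let $Z$ be bounded and measurable with respect to $(X_w)_{w\ge v'}$. Then
$$\E[H(v,X_v)Z]=\E[H(v',X_{v'})Z]+\int_v^{v'}\E[(L^*-\partial_w)H(w,X_w)\,Z]\,dw .$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:bias}]
Blocks with a common time are covered by \eqref{eq:syncbias}. Consider another block, so that $\delta>0$, and shift its left end to $0$. Define
$$F(t):=\E[\xi_1\cdots\xi_d],\qquad\xi_l:=f_l(X_{t_l}),\qquad0\le t_1\le\dots\le t_d\le B\eps^2 .$$
Suppose that $F$ is within $\mathsf e$ of a polynomial of degree at most $D$ on this simplex. Every point $(t_{1,m_1},\dots,t_{d,m_d})$ lies in the simplex, and the weights are bounded and reproduce polynomials. Therefore $|\E Z_k-F(0)|\le C\mathsf e$, and $F(0)=\pi(f_1\cdots f_d)$. It is thus enough to obtain $\mathsf e\le C\omega_\iota(h_2)$ in the first case and $\mathsf e\le C\omega_1(h_1)\omega_\iota(h_2)$ in the second.

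\medskip\noindent
$\bullet$ \emph{Backward expansion.} Assume $\eps\le h_2$, and let $Q_t$ be given by Lemma \ref{l:Q} for $L$, $h_2$ and $\iota$. Put $G_d=1$ and, for $j=d-1,\dots,1$ and $u\in[t_j,t_{j+1}]$,
$$G_j(u):=Q_{t_{j+1}-u}\big(f_{j+1}G_{j+1}(t_{j+1})\big),\qquad R_j(u):=(\partial_u+L)G_j(u).$$
These functions are polynomial in $(u,t)$, of degree at most $(d-j)(N-1)$. By induction, $(\prod_{l>j}h_l)G_j(u)\in\cG_0(h_2,\iota)$. As differential operators do not enlarge supports, Lemma \ref{l:Q} gives
\begin{equation}\label{eq:R}
|R_j(u)|\le C\eps^{-2}\omega_\iota(h_2)\prod_{l>j}\bar f_l .
\end{equation}
It\^o's formula on each interval $[t_j,t_{j+1}]$ yields
\begin{equation}\label{eq:F}
F(t)=\pi\big(f_1G_1(t_1)\big)+\sum_{j=1}^{d-1}\int_{t_j}^{t_{j+1}}\E[\xi_1\cdots\xi_jR_j(u,X_u)]\,du .
\end{equation}
The first term is a polynomial. By \eqref{eq:R} and \eqref{eq:dom}, the sum is bounded by $C\omega_\iota(h_2)$. This settles the first case.

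\medskip\noindent
$\bullet$ \emph{Forward expansion.} Assume now $\eps\le h_1$. By \eqref{eq:cut}, we may insert the factor $\chi(X_{t_1})$ in the expectations of \eqref{eq:F}, at a total cost of at most $Ce^{-c/\eps^2}\omega_\iota(h_2)\le C\omega_1(h_1)\omega_\iota(h_2)$.

By Lemma \ref{l:basic}, $b^*$ agrees on $x+[-3,3]^d$ with a function of bounded $C^{s-1}$ norm. Let $Q_t^*$ be given by Lemma \ref{l:Q} for the operator $L^*$ so extended, with $h=h_1$ and $\iota=1$. Put $H_0=\chi$ and
$$H_i(v):=Q^*_{v-t_i}\big(f_iH_{i-1}(t_i)\big),\qquad R_i^*(v):=(L^*-\partial_v)H_i(v),\qquad v\in[t_i,t_{i+1}].$$
Then $H_i$ is supported in $\operatorname{supp}\chi$ and is polynomial in $(v,t)$, of degree at most $i(N-1)$. As before,
\begin{equation}\label{eq:Rstar}
|R_i^*(v)|\le C\eps^{-2}\omega_1(h_1)\prod_{l\le i}\bar f_l .
\end{equation}
We apply Lemma \ref{l:rev} successively on $[t_1,t_2],\dots,[t_j,u]$ and get
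\begin{multline*}
\E[\chi(X_{t_1})\xi_1\cdots\xi_jR_j(u,X_u)]=\pi\big(H_j(u)R_j(u)\big)\\
+\sum_{i\le j}\int_{t_i}^{t_{i+1}\wedge u}\E[R_i^*(v,X_v)\,\xi_{i+1}\cdots\xi_j\,R_j(u,X_u)]\,dv .
\end{multline*}
The integral of the first term over $u\in[t_j,t_{j+1}]$ is a polynomial in $t$ of degree at most $d(N-1)+1\le D$. In the other terms we use \eqref{eq:R} and \eqref{eq:Rstar}. Each $\bar f_l$ then appears exactly once, so by \eqref{eq:dom} the expectations are bounded by $C\eps^{-4}\omega_1(h_1)\omega_\iota(h_2)$. Since $u$ and $v$ range over intervals of length at most $B\eps^2$, the second case follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}

\begin{proof}
We treat $\Sigma_s$ ($\iota=1$) and $\Sigma_s^+$ ($\iota=2$) together. Take
$$\rho^2=\max(r_T,v_n,\delta^{\gamma'})\le1,\qquad h_l=\rho^{1/\beta_l}.$$
As $\rho^2\ge1/T$, we have $1+\log(h_3/h_2)\le C\ell_T$ and $T^{-1}\log(1/h_1)\le CT^{-1}\log T\le Cr_T$. By \eqref{eq:rates} and Proposition \ref{p:var}, the variance is at most $C\rho^2$.

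For the bias, note that $\eps\le\rho^{1/\gamma'}$. Each admissible $\gamma'$ falls in one of the following cases.
\begin{itemize}
\item $\gamma'\le\frac{s+\iota}{1+\iota/\beta_2}$. Then $\eps^{s+\iota}h_2^{-\iota}\le\rho$. Also $\gamma'<\beta_2$, because $s<\beta_2$. So $\eps\le h_2$, and $(\eps/h_2)^{2N}\le\rho$ once $2N(1/\gamma'-1/\beta_2)\ge1$. Hence $\omega_\iota(h_2)\le2\rho$.
\item $\gamma'\le\frac{2s+1+\iota}{1+1/\beta_1+\iota/\beta_2}$ and $\gamma'<\beta_1$. Then $\eps^{2s+1+\iota}h_1^{-1}h_2^{-\iota}\le\rho$ and $\eps\le h_1$. Moreover $(\eps/h_1)^{2N}\le\rho$ once $2N(1/\gamma'-1/\beta_1)\ge1$. Hence $\omega_1(h_1)\omega_\iota(h_2)\le4\rho$.
\end{itemize}
In both cases Proposition \ref{p:bias} bounds the bias by $C\rho$.
\end{proof}

\section{Proof of the main results, lower bounds}\label{s:lower}

We use the method of two hypotheses \cite[Chapter 2]{Tsy}. If two elements of $\Sigma_s$, with densities $\pi$ and $\pi'$, give laws of the data at total variation distance at most $1/2$, then
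\begin{equation}\label{eq:lecam}
\mathcal R(\cT)\ge\tfrac1{16}|\pi(x)-\pi'(x)|^2 .
\end{equation}

\subsection{The reference diffusion and its deformations}

Let $R\ge|x|+4$. Take a smooth even function $v$ which vanishes on $[0,R]$, and whose derivative increases from $0$ to $\sqrt d\,\tilde C$ on $[R,R+1]$, with a profile independent of $R$, and is constant afterwards. Let $Y$ be the stationary diffusion with $a=I$ and drift $b_0(y)=-(v'(y_l))_l$. It is reversible, its components are independent, and its density $\pi_0\propto\exp(-2\sum_lv(y_l))$ is constant on $x+[-4,4]^d$.

Every derivative of $\pi_0$ is $O(R^{-d})$, so we can fix $R$ such that $\pi_0\in\mathcal H_d(\beta,\mathcal L/2)$. Our requirement on the class is that $a_{\min}<1$, $\tilde\rho\ge\sqrt d(R+1)$ and $M>\norm I_{C^s}+\norm{b_0}_{C^{s-1}}$. All perturbations below are supported in $x+[-3,3]^d$. We write them for $x=0$; in general they are simply translated.

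In this section $P_t$ and $p_t$ refer to $Y$. Its coefficients are smooth, so $|\nabla^kP_tg|^2\le C_kt^{-k}P_t(g^2)$ for $t\le1$ (see \cite[Theorem 2.1]{MPZ}). By duality,
\begin{equation}\label{eq:fisher}
\int\frac{|\nabla_y^kp_t(y,z)|^2}{p_t(y,z)}\,dz\le C_kt^{-k},\qquad t\le1 .
\end{equation}
The same holds for the process $(Y^1,Y^2)$.

Let $U$ be smooth and supported in $[-3,3]^d$, and let $\Phi=\id+U$. There is $c_0>0$ such that, if
\begin{equation}\label{eq:adm1}
\norm U_{C^{s+1}}\le c_0,
\end{equation}
then $\Phi$ is a diffeomorphism and $\Phi(Y)$ is a stationary diffusion satisfying A1($s$) and A2. Indeed, by It\^o's formula its coefficients are $I+(\nabla U)\circ\Phi^{-1}$ and $b_0+\frac12\sum_i(\partial_i^2U)\circ\Phi^{-1}$. We denote its density by $\pi_\Phi$.

Finally, let $\rho\le1$ and $h_l=\rho^{1/\beta_l}$. After decreasing $c_0$, a density $\pi$ belongs to $\mathcal H_d(\beta,\mathcal L)$ as soon as
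\begin{equation}\label{eq:adm2}
\norm{\partial_l^k(\pi-\pi_0)}_\infty\le c_0\,\rho\,h_l^{-k}\qquad\text{for all $l$ and all integers }0\le k\le\beta_l+1 .
\end{equation}
This is seen by treating separately increments smaller and larger than $h_l$. In each construction, $\mu\in(0,1]$ is a small constant chosen last, and the constants $C$ do not depend on it.

\subsection{Deformations that asynchronous data do not distinguish}

Let $\eps\to0$ and fix an integer $N\ge2$. For smooth functions depending on $\eps$, we write $g=\cO(A)$ if $\norm{\nabla^kg}_\infty\le C_kA\eps^{-k}$ for all $k\ge0$. The next lemma, proved in the appendix, is Lagrange's expansion with a remainder.

\begin{lemma}\label{l:lagrange}
Let $U:\R^m\to\R^m$ be compactly supported with $U=\cO(\eps^2)$, and let $\phi$ be a smooth density. For small $\eps$, the image of $\phi$ under $\id+U$ has density
$$\sum_{|\alpha|\le N}\frac{(-\partial)^\alpha}{\alpha!}(U^\alpha\phi)+r,\qquad
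\eps^k\norm{\nabla^kr}_{L^q}\le C_k\eps^N\sum_{i\le N+k+1}\eps^i\norm{\nabla^i\phi}_{L^q},$$
for all $k\ge0$ and $q\in\{1,\infty\}$.
\end{lemma}

We say that $g$ is \emph{$i$-negligible} if $g=(\eps\partial_i)^Ng_1+g_2$, with $g_1=\cO(1)$ and $g_2=\cO(\eps^N)$ compactly supported. Here is the basic example. Let $\mathbf k\in\R^d$ be fixed, with $i$-th coordinate $k_i\ne0$. Let $\psi$ be compactly supported with $(\eps\partial_i)^j\psi=\cO(\lambda^j)$ for all $j\ge0$, where $\lambda$ is a fixed positive power of $\eps$. Then
\begin{equation}\label{eq:mode}
\psi(y)\,e^{\mathrm i\mathbf k\cdot y/\eps}\quad\text{is $i$-negligible.}
\end{equation}
Indeed, this function equals $\eps\partial_i(\psi_1e^{\mathrm i\mathbf k\cdot y/\eps})+\cO(\lambda^J)$, where $\psi_1=\sum_{j<J}(\mathrm ik_i)^{-j-1}(-\eps\partial_i)^j\psi$ has the same properties as $\psi$. We choose $J$ with $\lambda^J\le\eps^N$ and repeat the operation $N$ times.

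\begin{lemma}\label{l:tv}
Let $\Phi=\id+U$ and $\Phi'=\id+U'$, where $U,U'=\cO(\eps^2)$ are compactly supported and $U_l=U_l'=0$ for $l\ge3$. Suppose that
\begin{equation}\label{eq:match}
\eps^{-j}\big((U_l)^j-(U'_l)^j\big)\ \text{ is $(3-l)$-negligible}\qquad\text{for }l=1,2\text{ and }1\le j\le N .
\end{equation}
Let $\eps^2\le\delta\le1$, and observe $\Phi(Y)$ or $\Phi'(Y)$ along a $\delta$-separated scheme, together with the whole paths of the components $3,\dots,d$. The total variation distance between the two laws is at most
$$\pi_0(\{\Phi\ne\Phi'\})+C\,\frac T\delta\Big(\frac{\eps}{\sqrt\delta}\Big)^N .$$
\end{lemma}

\begin{proof}
As in Lindeberg's method, we replace $\Phi$ by $\Phi'$ at one observation time after another. The components $3,\dots,d$ are unaffected. Time $0$ accounts for the first term. There are at most $T/\delta$ other times in $\cT_1\cup\cT_2$. Let $\tau$ be one of them, say in $\cT_1$, the other case being symmetric.

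We condition on the paths of $Y^3,\dots,Y^d$, and on the path of $(Y^1,Y^2)$ outside $(\tau-\delta,\tau+\delta)$. This determines all the other observations, whichever map is used for them. Let $\phi$ be the conditional density of $(Y^1_\tau,Y^2_\tau)$. By reversibility, the values $y^-,y,y^+$ of $(Y^1,Y^2)$ at the times $\tau-\delta,\tau,\tau+\delta$ have joint density $\pi_0(y)p_\delta(y,y^-)p_\delta(y,y^+)$, with the two-dimensional versions of $\pi_0$ and $p$. Leibniz's rule, the Cauchy--Schwarz inequality and \eqref{eq:fisher} give
\begin{equation}\label{eq:bridge}
\E\norm{\nabla^k\phi}_{L^1}=\int\big|\nabla_y^k\big(\pi_0(y)p_\delta(y,y^-)p_\delta(y,y^+)\big)\big|\,dy^-dy\,dy^+\le C_k\delta^{-k/2}.
\end{equation}
For fixed $y_2$ we apply Lemma \ref{l:lagrange} to the map $y_1\mapsto y_1+U_1(y)$, and then we integrate over $y_2$. The conditional densities of $\Phi_1(Y_\tau)$ and $\Phi'_1(Y_\tau)$ differ by
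$$\sum_{j=1}^N\frac{(-\eps\partial_1)^j}{j!}\int\eps^{-j}\big((U_1)^j-(U_1')^j\big)\phi\,dy_2$$
plus a remainder whose expected $L^1$ norm is at most $C\eps^N$. By \eqref{eq:match} and integration by parts, each integral has the form $\int(g_1(-\eps\partial_2)^N\phi+g_2\phi)\,dy_2$. The $L^1$ norm of the sum is therefore at most
$$C\sum_{i\le N}\eps^{N+i}\big(\norm{\nabla^{N+i}\phi}_{L^1}+\norm{\nabla^i\phi}_{L^1}\big).$$
By \eqref{eq:bridge}, its expectation is at most $C(\eps/\sqrt\delta)^N$. This bounds the cost of the replacement at time $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

\begin{proof}
Put
$$\eps=\delta^{\gamma'/(2\gamma)},\qquad\rho=\eps^\gamma=\delta^{\gamma'/2},\qquad h_l=\rho^{1/\beta_l}.$$
Fix $N>\gamma+\beta_d+1$ such that $N(\gamma'-\gamma)/(2\gamma)>1+1/\kappa$. As $T\le\delta^{-1/\kappa}$, the second term in Lemma \ref{l:tv} tends to $0$ when $T\to\infty$. By \eqref{eq:lecam}, it is enough to construct two maps as in Lemma \ref{l:tv} which satisfy \eqref{eq:adm1} and \eqref{eq:adm2}, agree outside a set of vanishing measure, and are such that $|\pi_\Phi(0)-\pi_{\Phi'}(0)|\ge c\rho$.

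\medskip\noindent
$\bullet$ \textbf{Case $\beta_1\le\uga$: a shear with a hidden phase.} Here $\gamma=\max(\beta_1,\lga)\le\beta_2$. It follows that $h_1\le\eps\le h_2$ and $\rho h_2\le\eps^{s+1}$. Take a smooth $\zeta$ supported in $[-1,1]^d$, with $\zeta(0)=0$ and $\partial_2\zeta(0)=1$. Let the only non-zero component of $U$ be
$$U_2(y)=\mu\rho h_2\,\zeta\Big(y_1,\frac{y_2}{h_2},\dots,\frac{y_d}{h_d}\Big)\cos\frac{y_1}\eps,$$
and let $U'=-U$. Then $U=\cO(\mu\eps^{s+1})$, which gives \eqref{eq:adm1} for small $\mu$. The support of $U$ has vanishing measure.

In the coordinates $(y_1/\eps,y_2/h_2,\dots,y_d/h_d)$, both maps are within $C_k\mu\rho$ of the identity in every $C^k$. In these coordinates $\pi_\Phi-\pi_0$ and $\pi_{\Phi'}-\pi_0$ are thus bounded by $C_k\mu\rho$ in every $C^k$. Since $h_1\le\eps$, this gives \eqref{eq:adm2} for small $\mu$. Both maps fix the origin, where the two densities are $\pi_0(0)/(1\pm\mu\rho)$.

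Condition \eqref{eq:match} is trivial for $l=1$, and for $l=2$ when $j$ is even. When $j$ is odd, $\cos^j$ has no constant Fourier mode, so \eqref{eq:match} follows from \eqref{eq:mode} with $i=1$ and $\lambda=\eps$.

\medskip\noindent
$\bullet$ \textbf{Case $\uga<\beta_1$: a noise with a hidden correlation.} Now $\gamma=\uga$. Put
$$A=\mu\eps^{s+1},\qquad\lambda=\frac\eps{h_1}=\eps^{1-\gamma/\beta_1},\qquad z=\Big(\frac{y_1}{h_1},\dots,\frac{y_d}{h_d}\Big).$$
By the definition of $\uga$,
\begin{equation}\label{eq:sizes}
\frac{A^2}{h_1h_2}=\mu^2\rho,\qquad\frac A\eps\le\eps\le\lambda,\qquad\frac\eps{h_l}\le\lambda\to0 .
\end{equation}

\noindent\emph{Step 1: a family of planar noises.} For $m=1,2,3$, let $\mathbf w_m=(e^m,e^{2m})$ and $\mathbf k_m=(-e^{2m},e^m)$. We identify $\R^2$ with the plane of the first two coordinates. Since $e$ is transcendental, both coordinates of any non-trivial integer combination of the $\mathbf k_m$ are non-zero.

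Consider parameters $\sfp=(\sigma,(\sfp_{m,j}))$, with $\sigma\in\R^2$ and $\sfp_{m,j}\in\R$ for $m\le3$ and $1\le j<N$. For $\theta\in(\R/2\pi\mathbb Z)^3$, set
$$g_m=\sum_{j=1}^{N-1}\sfp_{m,j}\cos(j\theta_m),\qquad\Xi(\sfp,\theta)=\sigma+\sum_{m=1}^3g_m\mathbf w_m .$$
Let $\sfp^0$ be the parameter for which $\sigma=0$ and $g_m=\cos\theta_m$. Denote by $\langle\cdot\rangle$ the average over $\theta$, and define
$$\mathcal M(\sfp)=\big(\langle\Xi^\alpha\rangle\big)_{\alpha\in\mathcal I},\qquad\mathcal I=\{(j,0),(0,j):1\le j\le N\}\cup\{(1,1)\}.$$

We claim that $\mathcal M$ is a submersion at $\sfp^0$. At this point, the derivative of $\langle g_m^i\rangle$ with respect to $\sfp_{m,j}$ is $i\langle\cos^{i-1}\theta_m\cos(j\theta_m)\rangle$. It vanishes for $j>i-1$ and is positive for $j=i-1$. Hence $\sigma$ and the moments of orders $2,\dots,N$ of the $g_m$ are local coordinates for $\sfp$. The same is true of $\sigma$ and the cumulants $\mathsf c_i(g_m)$, $2\le i\le N$.

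The moments of $\Xi$ indexed by $\mathcal I$ correspond, through a polynomial diffeomorphism, to its cumulants indexed by $\mathcal I$. Those of order one are the coordinates of $\sigma$. By independence of the $\theta_m$, the others are
$$\sum_{m=1}^3e^{m(\alpha_1+2\alpha_2)}\,\mathsf c_{|\alpha|}(g_m).$$
For a given order $|\alpha|$ there are at most three indices $\alpha\in\mathcal I$, and their values of $\alpha_1+2\alpha_2$ are distinct. The corresponding linear forms are independent by Vandermonde's formula, which proves the claim.

Consequently there is a smooth map $\mathcal N$, defined on a closed ball of some radius $2r_0$ around $0$ in $\R^{\mathcal I}$, such that
$$\mathcal N(0)=\sfp^0,\qquad\mathcal M(\mathcal N(u))=\mathcal M(\sfp^0)+u .$$

\noindent\emph{Step 2: from noises to diffeomorphisms.} Let now $\sfp(z)$ be a smooth field of parameters, equal to $\sfp^0$ outside $[-1,1]^d$ and bounded in every $C^k$ uniformly in $\eps$ and $\mu$. For a phase $\vartheta\in(\R/2\pi\mathbb Z)^3$, put $\theta_m(y)=\mathbf k_m\cdot y/\eps+\vartheta_m$ and
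$$\Psi(y)=A\eps\,\chi(y)\sum_{m,j}\sfp_{m,j}(z)\frac{\sin(j\theta_m(y))}{j},\qquad
V=(\partial_2\Psi,-\partial_1\Psi),\qquad\bar V=A\,\sigma(z).$$
Let $S$ and $\bar S$ be the time-one flows on $\R^d$ of $V$ and $\bar V$. We define
$$\Phi[\sfp]=\bar S\circ S=\id+U[\sfp].$$
Since $V$ and $\bar V$ are $\cO(A)$ and $A\le\eps$, we have $U[\sfp]=\cO(A)$. This gives \eqref{eq:adm1} for small $\mu$. The field $V$ is divergence free and is supported where $\pi_0$ is constant, so $S$ preserves $\pi_0$. Thus $\pi_{\Phi[\sfp]}$ is the image of $\pi_0$ under $\bar S$. In particular it does not depend on $\vartheta$, it equals $\pi_0$ for $z\notin[-1,1]^d$, and $\pi_{\Phi[\sfp^0]}=\pi_0$.

In the variable $y/\eps$, the maps $S$ and $\bar S$ are flows at time $A/\eps\le\eps$ of fields which are bounded in every $C^k$. We apply Taylor's formula in this time parameter. Regarding $V$ and $\bar V$ as first order operators, we get
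$$U_l[\sfp]=\sum_{1\le i+j\le N}\frac{V^i\bar V^jy_l}{i!\,j!}+\cO(A\eps^N),\qquad l=1,2,$$
uniformly in $\vartheta$. On functions of $(z,\theta)$, the operator $\eps\partial_{y_i}$ acts as $\sum_m(\mathbf k_m)_i\partial_{\theta_m}+(\eps/h_i)\partial_{z_i}$. On $[-2,2]^d$, where $\chi=1$, we deduce
\begin{equation}\label{eq:twoscale}
A^{-1}U[\sfp](y)=\mathcal U[\sfp](z,\theta(y))+\cO(\eps^N),\qquad\mathcal U[\sfp]=\Xi(\sfp(z),\theta)+\lambda\,\mathcal U^{(1)}[\sfp].
\end{equation}
Here $\mathcal U^{(1)}[\sfp]$ is a polynomial of bounded degree in the $e^{\pm\mathrm i\theta_m}$ and in the derivatives of $\sfp$ at $z$ of order at most $N$. Its coefficients are bounded constants. Indeed, every term of $\mathcal U[\sfp]$ other than $\Xi$ carries at least one factor $A/\eps$, $\eps/h_1$ or $\eps/h_2$, and these are at most $\lambda$ by \eqref{eq:sizes}.

Let $m_\alpha[\sfp](z)=\langle\mathcal U[\sfp]^\alpha\rangle$. It follows that
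$$(m_\alpha[\sfp])_{\alpha\in\mathcal I}=\mathcal M(\sfp)+\lambda\,\mathcal E[\sfp],$$
where $\mathcal E[\sfp]$ is a polynomial of bounded degree, with bounded constant coefficients, in the derivatives of $\sfp$ of order at most $N$. Note that $m_\alpha[\sfp^0]$ does not depend on $z$.

\medskip\noindent\emph{Step 3: matching the marginal moments.} Fix a smooth $\zeta$ supported in $[-1,1]^d$, with $|\zeta|\le r_0$ and $\partial_1\partial_2\zeta(0)\ne0$. Let $e_*$ be the basis vector of $\R^{\mathcal I}$ with index $(1,1)$. Starting from the constant field $\sfp^0$, define
$$\sfp^{i+1}=\mathcal N\big(\zeta e_*-\lambda(\mathcal E[\sfp^i]-\mathcal E[\sfp^0])\big).$$
Let $i$ be fixed and $\eps$ small. By induction, $\sfp^i$ is well defined, equals $\sfp^0$ outside $[-1,1]^d$, and is bounded in every $C^k$. Moreover
$$\norm{\sfp^{i+1}-\sfp^i}_{C^k}\le C_{i,k}\,\lambda\,\norm{\sfp^i-\sfp^{i-1}}_{C^{k+N}},\qquad\text{so that}\qquad\norm{\sfp^{i+1}-\sfp^i}_{C^k}\le C_{i,k}\lambda^i .$$
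By the definition of $\mathcal N$,
$$\mathcal M(\sfp^{i+1})+\lambda\mathcal E[\sfp^{i+1}]=\mathcal M(\sfp^0)+\lambda\mathcal E[\sfp^0]+\zeta e_*+\lambda\big(\mathcal E[\sfp^{i+1}]-\mathcal E[\sfp^i]\big).$$
We stop at a fixed $i$ such that $\lambda^i\le\eps^N$, and put $\sfp=\sfp^{i+1}$. Then, in every $C^k$ norm in the variable $z$,
\begin{equation}\label{eq:moments}
m_\alpha[\sfp]=m_\alpha[\sfp^0]+\zeta\,1_{\alpha=(1,1)}+O(\eps^N),\qquad\alpha\in\mathcal I .
\end{equation}

Our two maps are $\Phi=\Phi[\sfp]$ and $\Phi'=\Phi[\sfp^0]$, with $\vartheta=0$. The flows move points by at most $CA=o(h_1)$. The maps therefore agree for $z\notin[-2,2]^d$, that is, outside a box which shrinks to the origin. By \eqref{eq:twoscale},
$$A^{-j}\big(U_l[\sfp]^j-U_l[\sfp^0]^j\big)=\big(\mathcal U_l[\sfp]^j-\mathcal U_l[\sfp^0]^j\big)(z,\theta(y))+\cO(\eps^N)$$
on all of $\R^d$, each term being supported in this box. The main term is a trigonometric polynomial in $\theta$ of bounded degree. Its coefficients are functions of $z$ bounded in every $C^k$. The constant mode is $\cO(\eps^N)$ by \eqref{eq:moments}. The other modes are both $1$-negligible and $2$-negligible, by \eqref{eq:mode} and the choice of the $\mathbf k_m$. As $A\le\eps$, this proves \eqref{eq:match}.

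\medskip\noindent\emph{Step 4: the invariant density.} We apply Lemma \ref{l:lagrange} on $\R^d$, with $\phi=\pi_0$ and $q=\infty$, for each phase $\vartheta$. The image density does not depend on $\vartheta$, so we may average the expansion over $\vartheta$. By \eqref{eq:twoscale} we obtain, on $[-2,2]^d$,
$$\frac{\pi_\Phi(y)}{\pi_0(0)}=1+\sum_{1\le|\alpha|\le N}\frac{A^{|\alpha|}}{\alpha!\,h_1^{\alpha_1}h_2^{\alpha_2}}(-\partial_z)^\alpha m_\alpha[\sfp](z)+\cO(\eps^N),\qquad\alpha=(\alpha_1,\alpha_2).$$
We estimate the terms of the sum in the $C^k$ norms of the variable $z$. Those with $\alpha_1\alpha_2=0$ are $O(\eps^N)$, by \eqref{eq:moments} and because $m_\alpha[\sfp^0]$ is constant. The term $\alpha=(1,1)$ is $\mu^2\rho\,\partial_1\partial_2\zeta+O(\eps^N)$, by \eqref{eq:sizes} and \eqref{eq:moments}. The remaining ones are $O(\rho A/h_1)=O(\rho\eps)$. Since $N>\gamma+\beta_d+1$, the last remainder and its derivatives of order at most $\beta_d+1$ are $o(\rho)$. Hence
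$$\pi_\Phi(y)-\pi_0(y)=\pi_0(0)\,\mu^2\rho\,\partial_1\partial_2\zeta(z)+o(\rho),$$
and this expansion also holds for the $z$-derivatives of order at most $\beta_d+1$. For small $\mu$ we get \eqref{eq:adm2}. As $\pi_{\Phi'}=\pi_0$, we also get $|\pi_\Phi(0)-\pi_{\Phi'}(0)|\ge c\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{t:minimax}}\label{s:proofminimax}

\begin{proof}
The upper bound is Theorem \ref{t:upper}. We obtain the three terms of the lower bound separately.

\medskip\noindent
$\bullet$ \emph{The term $\delta^{\gamma+\eta}$.} For $\delta>0$, observe $X^2$ at time $0$ and at the odd multiples of $\delta/2$, and the other components at the multiples of $\delta$. This scheme belongs to $\mathcal D(T,\Delta,\delta)$ and is $\delta/2$-separated, so Theorem \ref{t:lower} applies.

\medskip\noindent
$\bullet$ \emph{The term $r_T$.} This bound is due to \cite{AGc} for Lipschitz coefficients. We check that it holds on $\Sigma_s$, even for a continuous record. Let $\rho^2=r_T$, $h_l=\rho^{1/\beta_l}$ and $J=1+\lfloor\log_2(h_3/h_2)\rfloor$, so that $J\ge c\,\ell_T$. Take a smooth $\chi_0$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and set
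$$\psi=\frac{\mu\rho}J\sum_{j=0}^{J-1}\zeta_j,\qquad\zeta_j(y)=\chi_0\Big(\frac{|(y_1,y_2)|}{2^jh_2}\Big)\prod_{l\ge3}\chi_0\Big(\frac{|y_l|}{h_l}\Big).$$
The pair $(I,b_0+\frac12\nabla\psi)$ has invariant density $\pi=\pi_0e^\psi/\pi_0(e^\psi)$. We have $\norm{\nabla\psi}_{C^{s-1}}\le C\mu\rho h_2^{-s}\le C\mu$ and $|\pi_0(e^\psi)-1|\le C\rho J^{-1}\prod_{l\ge3}h_l=o(\rho)$. Therefore A1($s$), A2 and \eqref{eq:adm2} hold for small $\mu$, and $\pi(0)-\pi_0(0)\sim\pi_0(0)\mu\rho$.

The gradients of the $\zeta_j$ in $(y_1,y_2)$ live on disjoint annuli. For $l\ge3$, we have $\norm{\partial_l\zeta_j}_{L^2}\le C(2^jh_2/h_3)\prod_{i\ge3}h_i^{1/2}$, and these bounds sum geometrically. Hence
$$T\int|\nabla\psi|^2\le C\mu^2\,T\rho^2J^{-1}\prod_{l\ge3}h_l\le C\mu^2 .$$
By Girsanov's theorem, the Kullback divergence between the two stationary path laws is $\pi_0(\log(\pi_0/\pi))+\frac T8\pi_0(|\nabla\psi|^2)\le C\mu$. We conclude by Pinsker's inequality and \eqref{eq:lecam}.

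\medskip\noindent
$\bullet$ \emph{The term $v_n$.} Observe all the components at the multiples of $\Delta$. Let $\rho^2=v_n$ and $h_l=\rho^{1/\beta_l}$, so that $n\rho^2\prod_lh_l=1$. If $\Delta\le h_1^2$, then $T\rho^2\prod_{l\ge3}h_l\le1$. In that case $v_n\le r_T$ and there is nothing to prove.

Suppose that $\Delta>h_1^2$. As in \cite{AGm} we perturb the diffusion coefficient, but we do so through a change of coordinates. Take a smooth $\zeta$ supported in $[-1,1]^d$, with $\zeta(0)=0$ and $\partial_1\zeta(0)=1$. Let $\Phi$ be the time-one flow of the field whose only non-zero component is
$$V_1(y)=\mu\rho h_1\,\zeta(y_1/h_1,\dots,y_d/h_d).$$
In the coordinates $(y_l/h_l)_l$, the map $\Phi$ is within $C_k\mu\rho$ of the identity in every $C^k$. Since $\rho\le h_1^s$, conditions \eqref{eq:adm1} and \eqref{eq:adm2} hold for small $\mu$. Moreover $\pi_\Phi(0)=e^{-\mu\rho}\pi_0(0)$.

Let $q(y^0,y^1,\dots)$ be the joint density of the sample $(Y_{j\Delta})_j$. The flow, applied to all the $y^j$ at once, acts on densities as a group of $L^1$ isometries. Its generator sends $q$ to $-q\sum_j\Lambda_j$, where
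$$\Lambda_j=q^{-1}\,\partial_{y_1^j}\big(V_1(y^j)\,q\big).$$
The distance between the laws of the samples of $Y$ and $\Phi(Y)$ is thus at most $\frac12\E|\sum_j\Lambda_j|$. Each $\Lambda_j$ is centred given $(y^i)_{i\ne j}$, and depends only on $y^{j-1},y^j,y^{j+1}$. So $\Lambda_i$ and $\Lambda_j$ are orthogonal for $|i-j|\ge2$.

By reversibility, and since $\pi_0$ is constant on the support of $V_1$,
$$\Lambda_j=\partial_1V_1(y^j)+V_1(y^j)\sum_\pm\partial_{y_1^j}\log p_\Delta(y^j,y^{j\pm1}),$$
with a single term in the sum at the two ends of the sample. Then \eqref{eq:fisher} gives
$$\E\Lambda_j^2\le C\mu^2\rho^2\Big(1+\frac{h_1^2}\Delta\Big)\prod_lh_l\le\frac{C\mu^2}n .$$
The total variation distance is at most $C\mu$, and \eqref{eq:lecam} applies for small $\mu$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:basic}}

\begin{proof}
Theorem 1.2(i) of \cite{MPZ} provides two-sided Gaussian bounds for $p_t(y,\cdot)$, $t\le t_0$, centred along a mollified flow of $b$. Its constants depend only on $t_0$, $d$, the ellipticity and Lipschitz constants of $a$, and $\norm b_\infty$. As $b$ is bounded, the flow stays within $Ct$ of $y$, so the bounds can be centred at $y$. This gives the first point.

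Let $\mathcal V(y)=\exp(c_1\sqrt{1+|y|^2})$. For small $c_1$, A2 and the boundedness of $a$ and $b$ give $L\mathcal V\le-c\mathcal V+C$. Hence $P_1\mathcal V\le e^{-c}\mathcal V+C$ and $\pi(\mathcal V)\le C$. The Gaussian lower bound gives a uniform minorization of $P_1$ on each sublevel set of $\mathcal V$. Harris' theorem, in the quantitative form of \cite{HM}, then yields
$$|P_k\psi-\pi(\psi)|\le Ce^{-ck}\norm\psi_\infty\mathcal V$$
for integers $k$, with constants depending only on those of the drift and minorization conditions. We integrate against $\pi$ and use that $P_t$ contracts $L^1(\pi)$. This gives the second point.

Since $\pi(\mathcal V)\le C$, a fixed ball has $\pi$-measure at least $1/2$. The identity $\pi(z)=\int\pi(y)p_1(y,z)dy$ then bounds $\pi$ from below on any given compact set. Finally, take a non-integer $s'\in(s,\beta_1)$. The restrictions of $\pi$ to lines parallel to the axes are bounded in $C^{s'}$. For a non-integer exponent this implies $\norm\pi_{C^{s'}}\le C$, by the Fubini property of H\"older spaces \cite[Section 2.5.13]{Tri}.
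\end{proof}

\subsection{Proof of Lemma \ref{l:Q}}

\begin{proof}
We convolve $\alpha$ and $\nu$, at scale $\eps$, with a smooth compactly supported kernel of integral one whose moments of orders $1,\dots,\lceil s\rceil$ vanish. Let $\bar{\mathcal A}$ be the operator with these smoothed coefficients. If $\norm u_{C^r}\le C$ with $0\le r\le s$, its regularization $\bar u$ satisfies
$$|u-\bar u|\le C\eps^r,\qquad\eps^j|\nabla^j\bar u|\le C_j(\eps^j+\eps^r).$$
The sequence $\varpi_k$ is non-increasing, and
\begin{equation}\label{eq:varpi}
\eps^j\varpi_i\le\varpi_{i+j},\qquad\eps^s\varpi_2+\eps^{s+\iota-1}\varpi_1\le4\eps^s(\eps/h)^\iota .
\end{equation}
For $g\in\cG_m(h,\iota)$, Leibniz's rule gives
$$\eps^{k+2}|\nabla^k\bar{\mathcal A}g|\le C_k\sum_{j\le k}\Big((\eps^j+\eps^s)\varpi_{m+k+2-j}+(\eps^{j+1}+\eps^{s+\iota-1})\varpi_{m+k+1-j}\Big).$$
By \eqref{eq:varpi} this is at most $C_k\varpi_{m+k+2}$. So $\eps^2\bar{\mathcal A}$ maps $\cG_m(h,\iota)$ into $\cG_{m+2}(h,\iota)$.

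Put $Q_t=\sum_{m<N}t^m\bar{\mathcal A}^m/m!$. It preserves $\cG_0(h,\iota)$ for $t\le B\eps^2$, and
$$(\mathcal A-\partial_t)Q_tg=(\mathcal A-\bar{\mathcal A})Q_tg+\frac{t^{N-1}}{(N-1)!}\bar{\mathcal A}^Ng .$$
The right-hand side is bounded by $C\eps^{-2}(\eps^s\varpi_2+\eps^{s+\iota-1}\varpi_1+\varpi_{2N})\le C\eps^{-2}\omega_\iota(h)$.
\end{proof}

\subsection{Proof of Lemma \ref{l:rev}}

\begin{proof}
Let $g\in\mathcal C^2$, and let $H$ be smooth and supported in $\operatorname{supp}\chi$. Invariance gives
$$0=\pi(L(Hg))=\pi(HLg)+\pi(gLH)+\pi(\langle\tilde a\nabla H,\nabla g\rangle).$$
Integrating the last term by parts, we find $\pi(HLg)=\pi(gL^*H)$.

For bounded continuous $\psi$, the function $P_t\psi$ is a classical solution of $\partial_tP_t\psi=LP_t\psi$ for $t>0$, because the coefficients are bounded, Lipschitz and uniformly elliptic \cite[Chapter 1]{Fri}. Therefore
$$\frac d{dw}\pi\big(H(w)P_{v'-w}\psi\big)=-\pi\big((L^*-\partial_w)H(w)\;P_{v'-w}\psi\big).$$
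We integrate over $[v,v']$. Both sides of the resulting identity are continuous in $\psi\in L^1(\pi)$, so it holds for $\psi(y)=\E[Z\mid X_{v'}=y]$. By stationarity and the Markov property, this is the claim.
\end{proof}

\subsection{Proof of Lemma \ref{l:lagrange}}

\begin{proof}
For a test function $f$, we expand $f(y+U(y))$ by Taylor's formula and integrate against $\phi$. This gives the stated expansion, with
$$r=\sum_{|\alpha|=N+1}\frac{N+1}{\alpha!}\int_0^1(1-\tau)^N(-\partial)^\alpha\big[(\id+\tau U)_\#(U^\alpha\phi)\big]d\tau,$$
where $\#$ denotes the image of a signed density. In the variable $y/\eps$, the displacement is $U/\eps$, which is $O(\eps)$ in every $C^k$. For small $\eps$, the maps $\id+\tau U$ are therefore diffeomorphisms, and in this variable taking images under them is uniformly bounded on each Sobolev space $W^{k,q}$. The factor $(U/\eps)^\alpha$ is $O(\eps^{N+1})$ in every $C^k$. Returning to the variable $y$ gives the bound on $r$.
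\end{proof}

\end{document}
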